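\documentclass{article}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent \emph{Proof. }}{\hfill $\square$\medskip}

\title{Density of Binary Disc Packings:\\ Which Ratios Beat Equal Discs?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all the ratios $r\in(0,1)$ for which discs of radii $1$ and $r$ can pack the plane more densely than equal discs.
They form three open intervals, approximately $(0,0.43784)$, $(0.51644,0.55778)$ and $(0.62746,0.64571)$.
The last endpoint shows that a construction of L.~Fejes T\'oth from 1964 is optimal for two sizes.
The second interval is longer than was known.
We also compute the maximal density on the whole third interval, which proves a conjecture of Fernique.
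\end{abstract}

\section{Introduction}

The {\em density} of a packing of discs is the upper limit, as $k\to\infty$, of the fraction of $[-k,k]^2$ that it covers.
For equal discs its maximum is $\delta_1=\pi/(2\sqrt3)$ \cite{FT43}.
Let $\delta(r)\geq\delta_1$ be the maximum for discs of radii $1$ and $r\in(0,1)$, used in any proportion.
When does the second size help, that is, when is $\delta(r)>\delta_1$?

Fejes T\'oth \cite{FT64} gave packings which beat $\delta_1$ up to $r\approx0.6457$, and Blind \cite{Bli69} showed that none exists for $r\geq0.743$.
Nine ratios allow a packing with a triangulated contact graph \cite{Ken06}, and $\delta(r)$ is known at each of them \cite{Hep00,Hep03,Ken04,BF22}.
The four largest are
$$r_4=\sqrt2-1,\qquad r_3\approx0.5333,\qquad r_2\approx0.5452,\qquad r_1\approx0.6376.$$
The best answer so far is due to Fernique \cite[Cor.~1 and 2]{Fer21}.
By deforming good packings, he obtained $\delta(r)>\delta_1$ on three intervals, approximately $(0,0.4378)$, $(0.5165,0.5510)$ and $(0.6276,0.6456)$.
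With a computer, he proved
\begin{equation}\label{eq:known}
\delta(r)=\delta_1\quad\text{on}\quad[0.4445,0.4532]\cup[0.4917,0.5145]\cup[0.5666,0.6270]\cup[0.6468,1).
\end{equation}
This leaves six gaps.
Five surround the endpoints of the three intervals, and the sixth is the ``mysterious island'' $(0.4532,0.4917)$.
We close all of them.

\begin{theorem}\label{th:main}
One has $\delta(r)>\delta_1$ if and only if $r\in(0,a_1)\cup(a_2,a_3)\cup(a_4,a_5)$, where
$$a_1\approx0.43784,\quad a_2\approx0.51644,\quad a_3\approx0.55778,\quad a_4\approx0.62746,\quad a_5\approx0.64571$$
are defined by explicit equations in Subsection~\ref{sec:thresholds}.
\end{theorem}

In particular the island does not exist, as conjectured in \cite[Sec.~4]{Fer21}, and the ratio of Fejes T\'oth cannot be improved with two sizes.
(It can with three \cite{CP19}; the analogous question for triangulated packings is solved in \cite{Zha26}.)
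Four of the thresholds come from known packings.
The threshold $a_3$ comes from a packing with $13$ discs per period, which beats the lower bound of \cite{Fer21}.

On the last interval we get the density itself, as conjectured in \cite[Sec.~4]{Fer21} and in the second half of \cite[Conj.~1]{Fer23}.
Put
$$\alpha=2\arcsin\frac1{1+r},\qquad\beta=\arccos\frac r{1+r}.$$

\begin{theorem}\label{th:exact}
One has $\delta(r)=\delta_-(r)$ on $[a_4,r_1]$ and $\delta(r)=\delta_+(r)$ on $[r_1,a_5]$, where
$$
\delta_-(r)=\frac{\pi(1+r^2)(1+r)^4}{16(r^2+2r)^{3/2}},\qquad
\delta_+(r)=\frac{\pi(1+r^2)}{2\sqrt{r^2+2r}+r\sqrt{1+2r}-\frac12(1+r)^2\sin(2\alpha+2\beta)}.
$$
\end{theorem}

Thus $\delta(r)$ is now known for every $r\geq a_3$.

Section~\ref{sec:lower} gives the packings and Section~\ref{sec:upper} the matching upper bounds.
We redistribute area between neighbouring discs, following the cell balancing of Heppes \cite{Hep03} and the localizing potentials of \cite{Ken04,BF22}.
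Charging for an angle defect, with a cap on the charge, is also an idea of \cite{BF22}.
Our main change is to replace the triangulation by a graph which has only short edges.
The empty area is then bounded below by a sum of one-variable functions of the edges, and this bound is exact for the optimal packings.
From \cite{Fer21} we use \eqref{eq:known} and the inequality $\delta(r)>\delta_1$ on $(0,r_4]\cup[r_3,r_2]$.
The rest needs no computer search, only the evaluations of elementary functions described in Appendix~\ref{app}.

\section{Lower bounds by flowing}
\label{sec:lower}

\subsection{Principle}

Discs of radius $1$ are {\em large}, those of radius $r$ are {\em small}.
The {\em void} $V(T)$ of a triangle of disc centers is its area minus the areas of the three disc sectors at its vertices.
The triangle is {\em tight} if its discs are pairwise tangent.
It has type $A$, $B$ or $C$ if one, two or three of them are small.
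In the tight triangles of these types, the angle at a small disc is $\alpha$, $\beta$ or $\pi/3$, and the void is
$$
V_A=\sqrt{r^2+2r}-\tfrac{\pi-\alpha}2-\tfrac{r^2\alpha}2,\qquad
V_B=r\sqrt{1+2r}-\tfrac\pi2+\beta-r^2\beta,\qquad V_C=r^2v,
$$
where $v=\sqrt3-\pi/2$ is the void of three tangent large discs.
Put
$$p=v-V_A,\qquad q=\tfrac12(v-V_B),\qquad u=\tfrac13(v-V_C)=\tfrac13v(1-r^2).$$

Consider a periodic packing with $n$ discs per period, $n_r$ of them small, cut into $2n$ triangles.
Its discs cover the area $\pi(n-(1-r^2)n_r)$, and $\delta_1=\pi/(\pi+2v)$.
It is therefore denser than $\delta_1$ exactly when
\begin{equation}\label{eq:sum}
\sum_T\bigl(V(T)-v\bigr)+6un_r<0.
\end{equation}
A small disc surrounded by $i$, $j$ and $k$ triangles of types $A$, $B$ and $C$ has {\em type} $ijk$.
Its {\em need} and its {\em defect} are
$$D_{ijk}=ip+jq+(k-6)u,\qquad d_{ijk}=2\pi-i\alpha-j\beta-k\pi/3.$$
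If all triangles were tight, the left side of \eqref{eq:sum} would be minus the sum of the needs.
But a nonzero defect forces gaps, and gaps add void.
The defects of types $400$, $140$, $221$ and $320$ increase with $r$ and vanish at $r_4$, $r_3$, $r_2$ and $r_1$ respectively.

Stretch one side of a tight triangle, keeping the two others.
The opposite angle grows by some $x$, the {\em opening}, and the void grows by some $c(x)$, the {\em cost}.
The angle at a small end of the stretched side decreases by at most $y$, the {\em effect}.
Table~\ref{tab:costs} lists the five cases with a small disc, with $\kappa=1-2r^2/(1+r)^2$.

\begin{table}[hbt]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|l|c|}
\hline
case & type & side & cost & effect $y$\\
\hline
1 & $A$ & $1,1$ & $c_1=r\sin x-\sqrt{r^2+2r}\,(1-\cos x)+\frac{1-r^2}2(x-\sin x)$ & \\
2 & $A$ & $1,r$ & $c_2\geq\hat c_2:=\frac{2r}{1+r}x-\frac{1+r}2x^2$ & $\frac{2x}{(1+r)^2}$\\
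3 & $B$ & $1,r$ & $c_3\geq\hat c_3:=\frac{2r^2}{1+r}x-\frac{r(1+r)}2x^2$ & $\kappa x$\\
4 & $B$ & $r,r$ & $c_4=r\sin x-r\sqrt{1+2r}\,(1-\cos x)-\frac{1-r^2}2(x-\sin x)$ & $x/2$\\
5 & $C$ & $r,r$ & $c_5=r^2\bigl(\sin x-\sqrt3(1-\cos x)\bigr)$ & $x/2$\\
\hline
\end{tabular}
\caption{Cost and effect of stretching one side, given by the radii at its ends.}
\label{tab:costs}
\end{table}

Cases 1, 4 and 5 are isosceles and the formulas are immediate.
In cases 2 and 3, let $b>b'$ be the fixed sides and $l$ the stretched one.
The angle at the small end is opposite to $b$, so it decreases at the rate $\frac12+\frac{b^2-b'^2}{2l^2}$.
This rate decreases with $x$, which gives $y$.
It also shows that the sectors contribute a convex function of $x$ to the void, whence $c''\geq-bb'/2$ and the stated bounds.

The costs $c_1$, $c_4$ and $c_5$ are concave as long as the opened angle is less than $\pi$.
For $r\in[0.43,0.65]$ and $x\leq\pi/6$, Taylor's formula gives
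\begin{equation}\label{eq:taylor}
\hat c_3\leq c_1\leq rx,\qquad r(x-x^2)\leq c_4\leq rx,\qquad c_5\geq r^2(x-x^2).
\end{equation}

\subsection{The flows}

We use four families of packings, or {\em flows}.
In each of them all small discs play the same role, and we give the left side of \eqref{eq:sum} per small disc.

\paragraph{$F_1$, for $r_4\leq r\leq r_1$ \cite[Sec.~2]{Fer21}.}
Take four consecutively tangent large discs $P,U,W,Q$, all tangent to a small disc $s$.
Add their images under the half-turn about the midpoint of $PQ$.
The large centers form a centrally symmetric hexagon, which tiles the plane by translations.
The density is $\delta_-(r)$.
The rhombus $PsQs'$ can be cut along either diagonal, so the sum is
$$c_1(d_{400})-D_{400}=c_4(-d_{320})-D_{320}.$$

\paragraph{$F_2$, for $r_1\leq r\leq0.6468$ \cite{FT64}.}
In the same hexagon, keep $s$ and $s'$ tangent and let $U$ and $W$ move apart.
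The density is $\delta_+(r)$ and the sum is $c_1(d_{320})-D_{320}$.

\paragraph{$F_3$, for $0.5145\leq r\leq r_3$ \cite[Sec.~2]{Fer21}.}
Take two parallel rows of tangent large discs, with a small disc in each inner notch.
Bring them together so that each small disc touches one small and one large disc of the other row.
The small discs form a zigzag in which every other edge is stretched.
Stack these strips.
The sum is $c_4(-d_{140})-D_{140}$.

\paragraph{$F_4$, for $r_2\leq r\leq0.5666$.}
Take three mutually tangent small discs $s_1,s_2,s_3$.
With indices modulo $3$, add outside a large disc $P_i$ tangent to $s_{i-1}$ and $s_i$, then a large disc $U_i$ tangent to $P_i$ and $s_i$, on the side of $P_{i+1}$.
The hexagon $P_1U_1P_2U_2P_3U_3$, called a {\em shield}, has threefold symmetry.
Its sides are alternately equal to $2$ and stretched, and two consecutive angles add up to $4\pi/3$.

Now colour the faces of the honeycomb properly with three colours.
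For the first colour use regular hexagons of side $2$, each with one more large disc at its center.
For the two others use shields, glued to each other by half-turns along their stretched sides.
Lengths match and the angles at each vertex add up to $2\pi$, so we get a tiling, with seven large and six small discs per period.
The sum is $c_1(d_{221})-D_{221}$.
For example, at $r=0.556$ the density is $0.90746\ldots>\delta_1=0.90689\ldots$

At $r=r_2$ this is one of the shield tilings classified in \cite{FS23} (see also \cite{FJFS20}), and not the densest.
Its merit is that each gap serves two small discs.

\subsection{The thresholds}
\label{sec:thresholds}

The derivative of $\delta_-$ has the sign of $3r^4+8r^3+2r^2+2r-3$, which changes sign once.
Hence $\delta_-=\delta_1$ has two roots $a_1<a_4$ in $[r_4,r_1]$, and $\delta_-\leq\delta_1$ exactly between them.
We define
\begin{align*}
a_2&\ \text{ by }\ c_4(-d_{140})=D_{140},&
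a_3&\ \text{ by }\ c_1(d_{221})=D_{221},&
a_5&\ \text{ by }\ c_1(d_{320})=D_{320},
\end{align*}
in the ranges of $F_3$, $F_4$ and $F_2$.
On each of these ranges $c-D$ is strictly monotone and changes sign (Appendix~\ref{app}).
By \eqref{eq:sum}, the flows beat $\delta_1$ on $[r_4,a_1)$, $(a_2,r_3]$, $[r_2,a_3)$ and $(a_4,a_5)$.
With the result of \cite{Fer21} on $(0,r_4]\cup[r_3,r_2]$, this gives the lower bounds in both theorems.

\section{Upper bounds via halos}
\label{sec:upper}

In view of \eqref{eq:known}, we only have to consider
\begin{align*}
J_1&=[0.4377,0.4445],&J_2&=[0.4532,0.472],&J_3&=[0.472,0.4917],\\
J_4&=[0.5145,0.5165],&J_5&=[0.5577,0.5666],&J_6&=[0.627,0.6468].
\end{align*}
Throughout this section we assume $r\geq a_1$ in $J_1$, $r\leq a_2$ in $J_4$, and $r\geq a_3$ in $J_5$.
Both theorems follow from the next statement.

\begin{proposition}\label{prop}
Under these assumptions $\delta(r)=\delta_1$ on $J_1,\ldots,J_5$.
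On $J_6$, $\delta(r)$ is the larger of $\delta_1$ and the density of $F_1$ (if $r\leq r_1$) or $F_2$ (if $r\geq r_1$).
\end{proposition}

\subsection{The graph of short edges}

Fix a finite packing with $n$ discs, $n_r$ of them small.
The {\em halo} of a disc of radius $\rho$ is the concentric open disc of radius $R=\sqrt{\rho^2+r^2}$.
Join two centers by an {\em edge} when their halos meet.
Any two centers satisfy
\begin{equation}\label{eq:orth}
|ab|^2\geq(\rho_a+\rho_b)^2\geq R_a^2+R_b^2.
\end{equation}

\begin{lemma}\label{lem:graph}
The closure of a halo meets only the edges incident to its center.
A triangle formed by three edges contains no other center.
\end{lemma}

\begin{proof}
Let $z=ta+(1-t)b$ lie on an edge $ab$, and let $c$ be a third center.
By \eqref{eq:orth} and $|ab|<R_a+R_b$,
$$
|zc|^2=t|ac|^2+(1-t)|bc|^2-t(1-t)|ab|^2>R_c^2+\bigl(tR_a-(1-t)R_b\bigr)^2
$$
for $0<t<1$, and $|zc|>R_c$ is clear at the ends.
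If $c$ were inside a triangle of edges, it would see one of them, say $ab$, under an angle at least $2\pi/3$.
Then $|ab|\geq\frac{\sqrt3}2(|ac|+|bc|)\geq R_a+R_b$, because $\frac{\sqrt3}2(\rho+r)\geq R$ for both radii.
This is a contradiction.
\end{proof}

An edge is covered by the halos of its ends, so edges do not cross.
For a face $F$ of this plane graph, let $\Theta(F)$ be the sum of its angles, counting $2\pi$ for an isolated vertex.
If $F$ is a triangle, its void is $V(F)$.
Otherwise, call void the area of $F$ covered by halos but not by discs.
The {\em excess} $E(F)$ is the void minus $v\Theta(F)/\pi$.
Since $\sum\Theta(F)=2\pi n$, the inequality
\begin{equation}\label{eq:goal}
\sum_FE(F)+6un_r\geq0
\end{equation}
says that the total void is at least $2v/\pi$ times the area of the discs.
Applied to the discs of any packing which lie in a large square, it yields $\delta(r)\leq\delta_1$.

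A {\em corner} is the angle between two consecutive edges at a small disc.
It has type $A$, $B$ or $C$ if none, one or both of the two neighbours are small.
It is {\em closed} if its face is a triangle, and {\em open} otherwise.
Put
$$N=\tfrac v2-\bigl(1-\tfrac\pi4\bigr)r^2,\qquad M=\tfrac\pi4r^2-\tfrac v2-(1+r^2)\arctan r+r>0.$$
The {\em need} of a closed corner is $p$, $q$ or $u$ according to its type.
That of an open corner is $N-M$, $N-M/2$ or $N$.

\begin{lemma}\label{lem:open}
The excess of a non-triangular face is at least the sum, over its corners, of $\frac{r^2}2\max(\frac\pi2-\theta,0)$ minus the need, where $\theta$ is the angle of the corner.
\end{lemma}

\begin{proof}
Let $F$ have $k$ sides, counted with multiplicity.
An outer boundary with $k'$ sides has angle sum $(k'-2)\pi$, and $k'\geq4$ by Lemma~\ref{lem:graph}.
Any other boundary component has angle sum $(k'+2)\pi$.
Hence $\Theta(F)\geq k\pi/2$.

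By Lemma~\ref{lem:graph}, the halo sectors at the angles of $F$ lie in $F$.
Two of them can overlap only in the half-lens cut out by two halos along a side $e$ of $F$.
Let $\Omega_e$ be the area of this half-lens.
As $R^2-\rho^2=r^2$ for every disc,
$$
E(F)\geq\Bigl(\frac{r^2}2-\frac v\pi\Bigr)\Theta(F)-\sum_e\Omega_e\geq\sum_e\Bigl(\frac{\pi r^2}4-\frac v2-\Omega_e\Bigr).
$$
If the discs of $e$ are tangent, its term is $M$, $(M-N)/2$ or $-N$ when none, one or both are small.
Sharing these terms equally among the small ends gives minus the needs.

The half-lens consists of two half circular segments, which both shrink when $e$ gets longer.
If a small end sees it under the angle $\pi/4-t$, the piece bounded by its own halo has lost the area $r^2(t-\sin^2t)$.
Consider a corner with $\theta<\pi/2$ at $s$, between neighbours $a$ and $b$.
It is open, so the halos of $a$ and $b$ are disjoint, and $t_a+t_b\geq\pi/2-\theta$.
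Moreover $ab$ is the longest side of $sab$, so $\pi/2-\theta<\pi/6$.
The function $t-\sin^2t$ is concave and increasing on $[0,\pi/4]$, and at least $t/2$ on $[0,\pi/6]$.
The two losses thus add up to at least $r^2(\pi/2-\theta)/2$.
\end{proof}

\subsection{The cost of a gap}

Let $T$ be a triangular face and $T^*$ the tight triangle with the same radii.
The opening, cost and effect of a side of $T$ are those obtained by stretching only this side of $T^*$ to its length in $T$.
We write $x_i$ and $y_i$ for an opening and an effect in case $i$.
The {\em spokes} of a small disc are its edges.
Its {\em rims} are the sides opposite to it in triangular faces.

\begin{lemma}\label{lem:closed}
\begin{enumerate}
\item The cost of a side increases with its length, and $V(T)-V(T^*)$ is at least the sum of the three costs.
\item Let $\theta$ and $\theta^*$ be the angles at a small disc in $T$ and $T^*$. If the rim has opening $x$ and the spokes have effects $y$ and $y'$, then
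$$\theta^*-y-y'\leq\theta\leq\theta^*+x.$$
For type $B$ and $r\in J_4$, one can add $0.4x$ to the left side.
\item Openings are less than $\pi/6$, and $c_4'>r(1-r)$. For the same edge seen in two triangles, $x_2\geq rx_3$ and $x_5/2\leq x_4\leq x_5$. In $J_4$, $x_4\geq0.61x_5$ as long as $x_5\leq0.115$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the side lengths $l_{ij}$ vary in the box $\rho_i+\rho_j\leq l_{ij}<R_i+R_j$.
They always form a triangle, to which Lemma~\ref{lem:graph} applies.

1. Let $O$ be the radical center of the three discs, $\Pi$ its power, and $h_{12}$ its signed distance to the side $12$.
With $S$ the area and $\theta_i$ the angles, the cosine rule gives
$$
\frac{\partial V}{\partial l_{12}}=\frac{l_{12}l_{13}l_{23}\cos\theta_3-\rho_3^2l_{12}+\rho_1^2l_{23}\cos\theta_2+\rho_2^2l_{13}\cos\theta_1}{4S}=h_{12}.
$$
(This is a form of Csik\'os's formula \cite{Csi98}.)
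The radical axis of discs $1$ and $2$ meets their side at a point of power $\tau<r^2$ for both.
By Lemma~\ref{lem:graph}, this point has power more than $r^2$ for disc $3$.
Hence $h_{12}>0$, and the barycentric coordinates of $O$ are positive.

The function $\sum_{i<j}w_iw_jl_{ij}^2-\sum_iw_i\rho_i^2$ on $\sum w_i=1$ equals $\Pi$ minus the squared distance from $O$ to the point with coordinates $w$.
So $\Pi$ is its maximum, and $\partial\Pi/\partial l_{ij}=2w_iw_jl_{ij}>0$ with the coordinates of $O$.
Since $h_{12}^2=\Pi-\tau$ and $\tau$ depends only on $l_{12}$, the mixed second derivatives of $V$ are positive.
The claim follows.

2. If $b$ is a spoke and $\gamma$ the angle at its far end, then $\partial\theta/\partial b=-\cot\gamma/b$.
The angle at a largest disc of the triangle is acute, since $l_{ij}^2<2R_i^2+2R_j^2$ and $(\rho+\rho_i)^2\geq2R_i^2$ for $\rho\geq\rho_i$.
So $\theta$ increases when we tighten the spokes, starting with those to large discs.
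(In type $B$, the last $\gamma$ is opposite to a side no longer than the rim, so it is acute too.)
This is the upper bound.

For the lower bound, first tighten the rim, which decreases $\theta$.
As $\gamma$ increases with the other spoke, the mixed derivative of $\theta$ in the two spokes is positive.
Their joint effect is thus at most $y+y'$.
Now, an angle grows at the rate $1/H$ with the opposite side, where $H$ is the altitude.
For type $B$ in $J_4$, the gap on the rim is therefore at least $2r\sin(\beta-\pi/6)\,x>1.28rx$, given the first claim of part 3.
Closing it decreases $\theta$ by at least this amount divided by $2\sqrt2r$.

3. In cases 1, 2, 3 and 5, the opened angle is less than $1.73$, $1.22$, $1.61$ and $\pi/2$, and its tight value is at least $1.30$, $0.80$, $1.16$ and $\pi/3$.
For an edge of length $l<2\sqrt2r$ between small discs, $c_4'=r+r^2-l^2/4$ and
$$\frac{dx_4}{dx_5}=\sqrt{\frac{4r^2-l^2/4}{(1+r)^2-l^2/4}}.$$
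This is less than $1$, decreasing in $l$, and increasing in $r$ for fixed $x_5$.
So $x_4$ is concave in $x_5$, and two values suffice: $x_4(\pi/6)>0.271$ at $r=0.4377$, and $x_4(0.115)>0.071$ at $r=0.5145$.
Finally $dx_2/dx_3=r\sin\theta_3/\sin\theta_2$, where the opened angles satisfy $\theta_2\leq\theta_3\leq\pi-\theta_2$.
\end{proof}

\subsection{Sharing the costs}

The {\em need} of a small disc is the sum of the needs of its corners, minus $6u$.
We use types $ijk$ only for discs whose corners are all closed; the need is then $D_{ijk}$.
By Lemmas~\ref{lem:open} and \ref{lem:closed}, \eqref{eq:goal} holds if the costs can be shared so that each small disc receives its need.
An open corner also brings $\frac{r^2}2\max(\frac\pi2-\theta,0)$ to its disc.

A {\em rim disc} is a small disc with only closed corners and $d>0$.
The openings of its rims add up to at least $d$.
All other small discs are {\em spoke discs}.
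If a spoke disc has only closed corners, the effects of its spokes add up to at least $|d|$.
Here the effect of a spoke is the sum of its effects in its two triangles.

The {\em special} discs are those of types $140$ and $221$ in $J_4$, of type $221$ in $J_5$, and of type $320$ in $J_6$.
The other small discs are {\em ordinary}.
With the constants of Table~\ref{tab:constants}, the rules are as follows.

\begin{enumerate}
\item[R1.] In each triangle of type $B$ with a special and an ordinary small disc, the ordinary one gives $\eta$ to the special one. These gifts are added to the need of the ordinary disc.
\item[R2.] An ordinary rim disc with need $D>0$ takes $D\min(1,x/d)$ from the cost of each of its rims.
\item[R3.] What remains of a cost goes to the small end in cases 2 and 3, and half to each end in case 4. In case 5 it is split equally among the ends which are spoke discs.
\item[R4.] As an exception, a special rim disc takes the whole cost of each of its rims, leaving only $my$ to each end which is a spoke disc. If an end is also a special rim disc, that end hands over what it gets for this edge from the other adjacent triangle.
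\end{enumerate}

\begin{table}[hbt]
\centering
\small
\begin{tabular}{|c|cccccc|}
\hline
 & $J_1$ & $J_2$ & $J_3$ & $J_4$ & $J_5$ & $J_6$\\
\hline
$m$ & .075 & .075 & .075 & .075 & .12 & .09\\
$\eta$ & 0 & 0 & 0 & .0025 & .0095 & .0045\\
$\zeta$ & .0023 & 0 & 0 & 0 & 0 & 0\\
$\mu$ & .103 & .114 & .119 & .125 & .152 & \\
$\lambda_1,\Lambda_1$ & .045, .0085 & .031, .0068 & .019, .0048 & .035, .0105 & .244, .0172 & .094, .0243\\
$\lambda_2,\Lambda_2$ & .129, .0164 & .085, .0139 & .054, .0111 & .035, .0105 & .051, .0193 & .094, .0243\\
$\lambda_3,\Lambda_3$ & .147, .0423 & .183, .0387 & .239, .0344 & .5, .031 & & \\
$\lambda_4,\Lambda_4$ & .143, .0502 & .170, .0458 & .207, .0408 & .328, .0302 & & \\
\hline
\end{tabular}
\caption{The constants. We write $\varphi_i(x)=\min(\lambda_ix,\Lambda_i)$. Note that $m\leq r^2/2$.}
\label{tab:constants}
\end{table}

The next lemma collects the numerical facts.
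It is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:num}
\begin{enumerate}
\item By R2, a disc takes at most $\varphi_1(x)$ if one of its spokes to a small disc lies between two triangles of type $B$. It takes at most $\varphi_2(x)$ if it has a corner of type $C$.
\item In $J_1,\ldots,J_4$, one has $D_{140}\leq\varphi_3(|d_{140}|)$ and $D_{221}\leq\varphi_4(|d_{221}|)$. In $J_1,\ldots,J_5$, type $320$ needs at most $\mu|d|$. Type $500$ always needs at most $0.24|d|$.
\item A spoke disc with at most four corners has a nonpositive need.
\item One has
$$p-u+\zeta\leq m(\alpha-\tfrac\pi3),\qquad q+\eta-u+\zeta\leq m(\beta-\tfrac\pi3),\qquad N+m\tfrac\pi6+3\zeta\leq2u,$$
except that in $J_5$ the third inequality fails, by less than $0.003$. The first then holds with a slack of more than $0.003$, and $u-N>0.023$.
\item For $0\leq x\leq\pi/6$,
\begin{align}
\hat c_3(x)&\geq\varphi_i(x)+m\kappa x&&(i=1,2),\tag{E1}\\
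c_5(x)&\geq\varphi_2(x)+\max(mx-2\zeta,\ mx/2),\tag{E2}\\
\hat c_3(x)&\geq\varphi_1(x)+\mu\kappa x&&\text{in }J_1,\ldots,J_5,\tag{E3}\\
\hat c_3(x)&\geq\varphi_1(x)+\varphi_3(\kappa x)&&\text{in }J_1,J_2,J_3,\tag{E4}\\
r(\tfrac x2-\tfrac{x^2}4)+c_5(x)&\geq\varphi_2(x)+2\varphi_4(\tfrac{3x}4)&&\text{in }J_1,J_2,J_3.\tag{E5}
\end{align}
\end{enumerate}
\end{lemma}

We shall often use that a concave nondecreasing function $\varphi$ with $\varphi(0)=0$ is subadditive.
So if each spoke of a disc with only closed corners brings at least $\varphi$ of its effect, the disc receives at least $\varphi(|d|)$.

\subsection{Ordinary discs}

\paragraph{Rim discs.}
R2 gives them their need, and we must check that the amounts are available.
If the disc has a small neighbour, this follows from Lemma~\ref{lem:num}.1, (E1), (E2) and $c_1\geq\hat c_3$.
Otherwise only type $400$ can have a positive need, and only outside $J_6$.
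Then $a_1\leq r\leq a_4$, so $c_1(d)\geq D$, and concavity gives $c_1(x)\geq D\min(1,x/d)$.

\paragraph{What a spoke brings.}
Consider one closed corner of a spoke disc.
In case 2, a spoke brings at least
$$\hat c_2=\bigl(r(1+r)-\tfrac14(1+r)^3x\bigr)y\geq0.24y.$$
In case 4 it brings at least $r(1-r)y$, and in case 3 at least $my$, by (E1).

In case 5, it brings at least $c_5/2\geq r^2x/4\geq my$ if the opposite vertex is not a rim disc.
By (E2), it brings at least $my$ if the opposite vertex and the other end are both rim discs, and at least $my-\zeta$ in the remaining situation.
This last situation concerns at most one spoke of the corner.
When R4 applies, the spoke brings $my$.

Hence a closed corner of angle $\theta$ brings at least $m(\theta^*-\theta)$, less $\zeta$ if it has type $C$.
An open corner brings at least $m(\pi/2-\theta)$.

\paragraph{Six corners or more, or five with one open.}
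Put $K=m\pi/3-u$, so that $K>0.03>7\zeta$.
Sum the above bounds around the disc and use Lemma~\ref{lem:num}.4.
What the disc receives, minus its need, is at least $-6K$ plus
\begin{itemize}
\item $K+\zeta$ for each closed corner of type $A$ or $B$,
\item $K-\zeta$ for each closed corner of type $C$,
\item $2K+3\zeta$ for each open corner ($2K-0.003$ in $J_5$).
\end{itemize}
Count open corners twice.
The total is nonnegative if the count is at least $7$.
If the count is $6$, it is nonnegative apart from the following cases.

In $J_5$, a disc with five corners, exactly one of them open.
If it has a closed corner of type $A$, the slack in Lemma~\ref{lem:num}.4 suffices.
If not, it has at most one corner of type $A$.
Were all its corners closed, it would be an ordinary rim disc and need at most $0.0193$.
The open corner lowers this by at least $u-N>0.023$.

In $J_1$, a disc with at least four closed corners of type $C$.
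If it has type $006$ or an open corner, its need is nonpositive.
There remains type $024$, treated below.

\paragraph{Types $500$, $320$ and $140$.}
By Lemma~\ref{lem:num}.2, the bound $0.24y$ settles type $500$.
In types $320$ and $140$, every spoke to a small disc lies between two triangles of type $B$.
So in case 3 the opposite vertex takes at most $\varphi_1$.
By (E3) and (E4), each spoke brings at least $\mu y$, respectively $\varphi_3(y)$, in each corner.
This settles type $320$ in $J_1,\ldots,J_5$ and type $140$ in $J_1,J_2,J_3$.

\paragraph{Type $221$ in $J_1,J_2,J_3$.}
We show that each spoke brings at least $\varphi_4$ of its effect.
This is clear between two corners of type $A$.

A spoke to a small disc has effect $(x_4+x_5)/2$ and brings at least half of $c_4(x_4)+c_5(x_5)-\varphi_2(x_5)$.
As $c_4'>\lambda_4$, the worst case is $x_4=x_5/2$, which is (E5).

Finally take a spoke between corners of types $A$ and $B$.
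Suppose it brings at least $Py_2$ in the first and $Qx_3$ in the second.
Since $x_2\geq rx_3$, it brings at least $\lambda(y_2+y_3)$ as soon as
\begin{equation}\label{eq:AB}
P\geq\lambda\qquad\text{and}\qquad\frac{2r}{(1+r)^2}(P-\lambda)+Q\geq\lambda\kappa.
\end{equation}
Here, either $x_2\geq0.15$ and $c_2>0.07>\Lambda_4$, or \eqref{eq:AB} holds with $P=0.51$, $Q=m\kappa$ and $\lambda=\lambda_4$.

\paragraph{Type $024$ in $J_1$.}
One has $D<0.026$ and $|d|>0.421$.
We may assume that no single spoke brings $0.026$, and we compare what each brings with $0.104$ times its effect.
Let $s_1,\ldots,s_5$ be the small neighbours in order.
The spokes to $s_1$ and $s_5$ do not fall short, by the argument for type $221$.
Neither does the spoke to the large disc, since $\hat c_3-\varphi_2\geq\min(0.104\kappa x,0.026)$.

The spoke to $s_i$, for $i=2,3,4$, has effect equal to its opening $x$ and brings at least $c_5-\varphi_2$.
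This forces $x<0.32$.
On $[0,0.32]$,
$$c_5-\tfrac12\varphi_2\geq0.104x,\qquad c_5-\varphi_2\geq0.104x-0.0082,\qquad 2(c_5-\varphi_2)\geq0.104x-0.003.$$
(By concavity, check these at $x=0$, $\Lambda_2/\lambda_2$ and $0.32$.)
So the spoke falls short only if $s_{i-1}$ and $s_{i+1}$ are both rim discs.
It does so by at most $0.0082$, and by at most $0.003$ if $s_i$ is a rim disc too.
If all three fall short, every $s_i$ is a rim disc.
The disc thus receives at least $0.104\times0.421-2\times0.0082>0.026$.

\subsection{Special discs}

\paragraph{Type $140$ in $J_4$.}
Let $\psi=\min(c_4,\varphi_3)$, extended by the constant $0.031$ once it reaches this value.
It is concave, with slope more than $0.24$ until then.
Since $r\leq a_2$, we have $D\leq\psi(|d|)$; also $D<0.0254$.

The disc has one {\em middle} spoke, to a large disc and between two corners of type $B$.
Let $z$ be its opening.
We add one rule: each special neighbour pays the disc $0.055\min(z,0.042)$.
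Such a neighbour also has type $140$.
We claim that every spoke then brings at least $\psi$ of its effect.
\begin{itemize}
\item A spoke to a small disc has effect $x_4$ and brings $c_4(x_4)$.
\item Take a spoke between types $A$ and $B$. If $x_2\geq0.05$ or $x_3\geq0.05$, it brings at least $0.031$. Otherwise \eqref{eq:AB} holds with $P=0.735$, $Q=0.295$ and $\lambda=0.5$.
\item The middle spoke has effect $2\kappa z$. In each of its triangles it brings at least $\hat c_3(z)+0.055z$ for $z\leq0.042$. Indeed, if the neighbour in this triangle is ordinary, it takes at most $0.035z$, and its two gifts total $0.005\geq0.09z$. This bound is at least $0.388z\geq0.5\kappa z$. For larger $z$ the spoke brings at least $2\times0.388\times0.042>0.031$.
\end{itemize}
The disc itself pays some amount $a\leq2\times0.055\times0.042<0.0047$.
Each payment is caused by the opening of one of its rims, in a corner of type $B$.
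By Lemma~\ref{lem:closed}.2, the effects of its spokes then add up to at least $|d|+0.4a/0.055\geq|d|+7a$.
So it receives at least
$$\psi(|d|+7a)\geq\min(D+a,\,0.031)=D+a.$$

\paragraph{Type $221$ in $J_4$.}
As above, a spoke to a large disc brings at least $\varphi_3\geq\varphi_4$ of its effect.
Take a spoke to a small disc, with effect $y=(x_4+x_5)/2$.
At $x=0.115$, \eqref{eq:taylor} and the formula for $c_5$ give
$$c_4(0.61x)+c_5(x)>0.0609>\max(1.61\lambda_4x,\ 2\Lambda_4).$$
For $x_5\leq0.115$ one has $x_4\geq0.61x_5$ and $c_4'>0.45>\lambda_4$.
By concavity and monotonicity, $(c_4+c_5)/2\geq\varphi_4(y)$ for every length of the spoke.
This suffices if the triangle of type $C$ contains no rim disc.

If it contains one, that disc takes at most $0.035x_5$, and the spoke still brings $\min(0.306y,0.028)$.
The rim disc also gives $\eta$.
As $|d|<0.098$, we have $D-\eta\leq\min(0.306|d|,0.028)$, and we are done.

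\paragraph{Type $221$ in $J_5$.}
This is a rim disc with $d\geq x_0:=0.0384$ and $D<0.02071$.
Since $r\geq a_3$, we have $D\leq c_1(d)$, so a rim in a corner of type $A$ brings at least $D\min(1,x/d)$.
Let $j$ of its two small neighbours be ordinary; they give $j\eta$.
By R4, for $x\leq x_0$ the other rims bring at least
$$
\begin{array}{ll}
\hat c_3(x)+\hat c_2(rx)\geq0.77x&\text{in type $B$, with a special neighbour,}\\[2pt]
\hat c_3(x)-m\kappa x\geq0.293x&\text{in type $B$, with an ordinary neighbour,}\\[2pt]
c_5(x)-\frac j2mx+\frac{2-j}2c_4(\frac x2)\geq(0.571-0.196j)x&\text{in type $C$.}
\end{array}
$$
The left sides are concave, and larger at $\pi/6$ than at $x_0$.
So each of these rims brings at least $t_j\min(x,x_0)$, with $(t_0,t_1,t_2)=(0.54,0.292,0.05)$.
In each case $t_jx_0\geq D-j\eta$.
Every rim therefore brings $(D-j\eta)\min(1,x/d)$, which suffices.

\paragraph{Type $320$ in $J_6$.}
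Let $c$ be the cost in the flow: $c=c_4(|d|)$ for $r\leq r_1$ and $c=c_1(d)$ for $r>r_1$.
We have $D<0.023$, and we show that the disc receives at least $\min(c,D)$.

Let $r\leq r_1$.
The spoke to the small disc has effect $x_4$ and brings $c_4(x_4)$.
Any other spoke lies in a corner of type $A$.
If $x_2\geq0.04$, it brings more than $0.023$.
Otherwise it brings at least $0.64\geq r$ times its effect, by \eqref{eq:AB} with $P=0.97$ and $Q=0.35$.
So every spoke brings $\min(c_4,0.023)$ of its effect, which suffices.

Let $r>r_1$, so that $0<d<0.0334$.
A rim in type $A$ brings at least $c\min(1,x/d)$.
If the small neighbour is special, a rim in type $B$ brings at least $0.93\min(x,d)$, as in $J_5$, and $0.93d\geq c$.
If the neighbour is ordinary, every rim brings at least $0.4\min(x,d)$.
With the two gifts, the disc then receives $0.4d+0.009\geq rd\geq c$.

\subsection{Proof of Proposition~\ref{prop}}

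In $J_1,\ldots,J_5$ every small disc receives its need, so \eqref{eq:goal} holds.
The same is true in $J_6$ when $c\geq D_{320}$, that is, when the flow is not denser than $\delta_1$.

Otherwise write the density of the flow as $\pi/(\pi+2w)$, with $w<v$.
We must prove \eqref{eq:goal} with $w$ in place of $v$.
This change takes $2(v-w)(1-r^2)$ from each small disc.
It adds $v-w$ to the excess of each triangular face, which we split equally among its small discs.
It adds at least $(v-w)/2$ per corner to the excess of the other faces.

A disc of type $320$ thus gains $(v-w)(2+2r^2)$.
This equals $D_{320}-c$, because the flow gives equality in the new inequality.
So the amount $c$ that this disc receives is enough, and $v-w<0.009$.
Any other disc with at least four corners does not lose, as $4/3>2(1-r^2)$.
A disc with at most three corners loses less than $0.011$, while its need was at most $3p-6u<-0.05$.
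Hence $\delta(r)\leq\pi/(\pi+2w)$. \hfill$\square$

\section{Discussion}

Theorem~\ref{th:main} says where two sizes help.
By how much they help remains open for most ratios in $(0,a_1)$ and $(a_2,a_3)$.

The proof uses the large discs only through the sum of their angles.
This loses nothing at a threshold, because tight triangles of large discs have zero excess when the target is $\delta_1$.
The flow $F_4$ makes use of this freedom, as it spends such triangles to pair up all its gaps.
Near $r_2$ these triangles are no longer free.
An exact bound there will have to take into account how the small discs fit around the large ones.

The island of \cite{Fer21} is attributed there to patterns which are dense around one disc but do not extend.
Here the obstruction appears as a cost.
In that range, every small disc with a positive need has a defect larger than $0.12$ in absolute value.
The gaps which absorb it cost more than the disc gains, even when up to four discs share them.

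\appendix
\section{Numerical checks}
\label{app}

\paragraph{Monotonicity.}
With $f(t)=\tan\frac t2-\frac t2$, differentiation in $r$ gives
$$p'=-2rf(\alpha),\qquad q'=-2rf(\beta),\qquad u'=-2rf(\tfrac\pi3),\qquad N'=-2r(1-\tfrac\pi4),$$
$$\alpha'=\frac{-2}{(1+r)\sqrt{r^2+2r}},\qquad\beta'=\frac{-1}{(1+r)\sqrt{1+2r}}.$$
On $[0.4377,0.6468]$ one has $2f(\frac\pi3)\leq f(\alpha)<0.2$ and $\frac54f(\frac\pi3)\leq f(\beta)<0.1$.
Hence $D$ decreases for the types $400$, $220$, $122$, $041$, $140$, $221$, $320$, $500$ and $024$.
So do $p-2u$, $p-q$ and $q-u$.
The quantities $M$, $q-N$, $u-N$ and $2u-N$ increase.
For types $140$ and $221$ on $[0.4377,0.534]$, moreover, $|D'|<0.36$ and $d'>2.9$.

\paragraph{Thresholds.}
Along $F_2$ and $F_4$, $d$ increases within $[0,0.07]$, $c_1$ increases with $x$ and with $r$, and $D$ decreases.
So $c-D$ increases.
Along $F_3$ we have $\partial c_4/\partial r<0.06$, so the derivative of $c-D$ is less than $-2.9\times0.24+0.06+0.36<0$.
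The values of $c-D$ at $0.5145$, $0.5165$, $0.5577$, $0.5666$ and $0.6468$ are about $0.0023$, $-0.00007$, $-0.00015$, $0.015$ and $0.0026$.
At $r_3$, $r_2$ and $r_1$ it equals $-D<0$.

\begin{table}[hbt]
\centering
\begin{tabular}{|c|cc|ccc|}
\hline
$r$ & $\alpha$ & $\beta$ & $p$ & $q$ & $u$\\
\hline
.4377 & 1.538385 & 1.261441 & .077273 & .056434 & .043454\\
.4445 & 1.529291 & 1.258002 & .076093 & .055840 & .043131\\
.4532 & 1.517835 & 1.253643 & .074593 & .055075 & .042711\\
.4720 & 1.493747 & 1.244378 & .071391 & .053401 & .041777\\
.4917 & 1.469431 & 1.234891 & .068093 & .051620 & .040756\\
.5145 & 1.442393 & 1.224181 & .064348 & .049527 & .039523\\
.5165 & 1.440076 & 1.223255 & .064024 & .049342 & .039412\\
.5577 & 1.394135 & 1.204641 & .057459 & .045473 & .037033\\
.5666 & 1.384641 & 1.200732 & .056073 & .044625 & .036495\\
.6270 & 1.323829 & 1.175186 & .046949 & .038765 & .032620\\
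.6468 & 1.305160 & 1.167164 & .044063 & .036808 & .031265\\
\hline
\end{tabular}
\caption{Values at the endpoints of the $J_i$.}
\label{tab:values}
\end{table}

\paragraph{Proof of Lemma~\ref{lem:num}.}
A disc makes at most one gift per closed corner of type $B$.
In $J_5$, this triangle must be adjacent to one of type $C$ along its side between small discs.
There, types $140$, $220$, $040$ and $320$ give nothing and type $041$ gives at most $2\eta$.
Table~\ref{tab:values} shows that $u<q+\eta<p<2u$ everywhere.
Also $N<u$, so a disc with at most three corners needs at most $3p-6u<0$.

1. A rim disc has at most five corners.
Apart from type $400$, the ordinary ones with four or five corners have types $220$, $041$, $122$, $140$ (in $J_5$ and $J_6$), $221$ (in $J_6$), or one of $040$, $121$, $022$, $004$, $023$, $005$.
The last six have a smaller need and a larger defect than $041$ or $122$.
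For the first five, the need and its ratio to $d$ are largest at the left endpoint of $J_i$.
There they are at most $\Lambda_k$ and $\lambda_k$ for the relevant $k\in\{1,2\}$, by Table~\ref{tab:values}.

2. For types $320$ and $500$, take the need at the left endpoint and $|d|$ at the right one.
For types $140$ and $221$, check $D\leq\Lambda$ at the left endpoint.
As $\lambda\geq0.14$, the function $D-\lambda|d|$ increases, so check $D\leq\lambda|d|$ at the right endpoint.

3. A spoke disc with four corners has an open one.
If its neighbours are all large, it needs at most $3p+N-M-6u$.
This decreases with $r$ and is less than $-0.005$ at $r=0.4377$, where $N\approx0.03951$ and $M\approx0.01592$.
Otherwise, compare with the same disc with closed corners.
Its need is then negative, except for type $220$, where it is less than $0.007$.
Opening a corner always lowers the need, by at least $q-N>0.016$ for types $A$ and $B$.

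4. Take $p-u$, $q-u$, $u-N$ and $2u-N$ at the left endpoint, and $\alpha$ and $\beta$ at the right one.

5. The left sides increase with $r$ and $\kappa$ decreases, so we can take $r$ at the left endpoint.
The left sides are concave in $x$ and the right sides are piecewise linear.
Treating the two terms of the maximum in (E2) separately, it suffices to check $x=0$, $x=\pi/6$ and the breakpoints of the $\varphi_i$.
At the nonzero test points, the left side exceeds the right side by at least the amounts in Table~\ref{tab:margins}. \hfill$\square$

\begin{table}[hbt]
\centering
\begin{tabular}{|c|cccccc|}
\hline
 & $J_1$ & $J_2$ & $J_3$ & $J_4$ & $J_5$ & $J_6$\\
\hline
(E1) & .0046 & .012 & .020 & .035 & .0024 & .050\\
(E2) & .0002 & .0018 & .0093 & .021 & .0012 & .030\\
(E3) & .0008 & .0028 & .0089 & .015 & .0008 & \\
(E4) & .0024 & .0060 & .0055 & & & \\
(E5) & .0039 & .0071 & .0057 & & & \\
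\hline
\end{tabular}
\caption{Smallest margins in (E1)--(E5), rounded down.}
\label{tab:margins}
\end{table}

The numerical bounds on costs quoted in Section~\ref{sec:upper} are obtained in the same way.
One evaluates Table~\ref{tab:costs} or \eqref{eq:taylor} at the left endpoint of $J_i$, and at the ends of the stated range of $x$.

\end{document}
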